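\documentclass[12pt,a4paper]{article}

\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Tur\'an densities of $r$-graphs on $r+1$ vertices:\\ a short proof by deleting a letter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.2em}

\begin{abstract}
Write $H_k^r$ for the $r$-uniform hypergraph with $r+1$ vertices and $k$ edges, and $\pi(H_k^r)$ for its Tur\'an density. Yang and Zhu showed that $\pi(H_3^r)\ge c_\varepsilon r^{-1}(\log r)^{-2-\varepsilon}$, and hence that $\pi(H_3^r)=r^{-1+o(1)}$. Pikhurko, Yang and Zhu then removed the logarithms by means of random linear maps and caps in projective space.

This note contains the following.
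\begin{itemize}
\item A one-page proof of the theorem of Yang and Zhu, in the stronger form
$$\pi(H_3^r)\ge\frac{1}{2r\lceil 2\log_2 r\rceil}\qquad\text{for all }r\ge2.$$
The construction is an explicit colouring of sets of binary strings by a single checksum. It needs no randomness, recursion or finite fields.
\item A short derivation of their estimate for $\pi(H_k^r)$ with general $k$.
\end{itemize}
\end{abstract}

\medskip
\noindent\textbf{Keywords.} Tur\'an density; hypergraph; stepping-up; deletion-correcting code

\section{Introduction and main results}

For an $r$-uniform hypergraph ($r$-graph) $H$, let $\mathrm{ex}(n,H)$ be the largest number of edges that an $r$-graph on $n$ vertices can have without containing $H$. The ratio $\mathrm{ex}(n,H)/\binom nr$ converges as $n\to\infty$, and its limit $\pi(H)$ is the \emph{Tur\'an density} of $H$. Few of these densities are known when $r\ge3$; see the survey \cite{Keevash}.

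We consider the $r$-graph $H_k^r$ with $r+1$ vertices and $k$ edges, where $3\le k\le r+1$. An $r$-graph avoids $H_k^r$ precisely when any $r+1$ of its vertices span fewer than $k$ edges. The standard upper bound (see \cite[Corollary~3.9]{MT}) is
\begin{equation}\label{eq:upper}
\pi(H_k^r)\le\frac{k-2}{r}.
\end{equation}
For $k=3$, the lower bound $2^{1-r}$ of Frankl and F\"uredi \cite{FF} was raised to $r^{-2}$ by Sidorenko \cite{Sid} and to $\Omega(r^{-2}\sqrt{\log r})$ by Clemen \cite{Clemen}. Yang and Zhu found the correct exponent.

\begin{theorem}[Yang and Zhu \cite{YZ}]\label{thm:YZ}
Given $\varepsilon>0$, there exists $c_\varepsilon>0$ such that $\pi(H_3^r)\ge c_\varepsilon r^{-1}(\log r)^{-2-\varepsilon}$ for all large $r$. Consequently $\pi(H_3^r)=r^{-1+o(1)}$.
\end{theorem}

Their proof combines two checksums, a random covering and a tail estimate into a recursion from uniformity $r$ to uniformity $O(\log r)$, which is then iterated. Pikhurko, Yang and Zhu \cite{PYZ} later obtained $\pi(H_3^r)\ge(e^{-1}-o(1))/r$. They use two random linear maps over a finite field and a cap in $\mathrm{PG}(3,q)$, and then delete the degenerate configurations. They also report that Pickhardt independently found the order $1/r$; we have not seen that proof.

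Our purpose is to show that Theorem~\ref{thm:YZ} has a much more elementary explanation.

\begin{theorem}\label{thm:main}
For every $r\ge2$,
$$\pi(H_3^r)\ge\frac{1}{2r\lceil2\log_2r\rceil}\ge\frac{1}{9r\log r}.$$
\end{theorem}

Together with \eqref{eq:upper}, this gives Theorem~\ref{thm:YZ} with $c_\varepsilon=1/9$ for all $\varepsilon>0$ and $r\ge3$. The bound is stronger than that of \cite{YZ}, and weaker than that of \cite{PYZ} by a factor of order $\log r$.

The proof joins two classical devices. One is the sequence of first differences from the stepping-up construction of Erd\H os and Hajnal (see \cite[Section~4.7]{GRS}). The other is the Varshamov--Tenengolts checksum, which corrects one deletion in a word \cite{Lev,Ten}. The version we use is essentially the differential checksum of Nguyen, Cai and Siegel \cite{NCS}. Insertion codes have already been linked to the case $k=r+1$ in \cite{PVZ}. What is new here, as far as we know, is the observation that the stepping-up sequence turns a code correcting one deletion into an $H_3^r$-free $r$-graph.

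The second result of Yang and Zhu concerns all $k$. It was proved in \cite{YZ} with the constant $128$, which was lowered to $4$ in \cite{PYZ}.

\begin{theorem}[\cite{YZ,PYZ}]\label{thm:general}
Let $3\le k\le r+1$ and put $s=\min\{k-2,r-k+2\}$. Then
$$0\le\frac{k-2}{r}-\pi(H_k^r)\le\frac4r\left(\sqrt{s\log\frac{er}{s}}+\log\frac{er}{s}\right).$$
\end{theorem}

We include a short proof so that both theorems of \cite{YZ} are covered. It follows the same route as \cite{YZ,PYZ}, through Sidorenko's circular construction and a maximal inequality, and we claim no new method for it.

\medskip
\noindent\textbf{Notation.} We put $[n]=\{1,\dots,n\}$, and $\log$ is the natural logarithm. For a word $w$, we denote by $w^{(j)}$ the word that remains when its $j$th letter is deleted.

\subsection*{Organization and proof outline}

Section~\ref{sec:three} proves Theorem~\ref{thm:main}. We encode a set of binary strings by a word that records where consecutive strings first differ. Removing a string from the set deletes one letter of the word, and at most two strings delete the same letter. A checksum tells the different deletions apart, so each of its level sets is $H_3^r$-free. We then blow up the largest level set.

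Section~\ref{sec:general} proves Theorem~\ref{thm:general} and is independent of Section~\ref{sec:three}.

\section{Results for \texorpdfstring{$H_3^r$}{H3r}}\label{sec:three}

Theorem~\ref{thm:main} will follow from a statement about colourings.

\begin{theorem}\label{thm:colour}
For all $r\ge2$ and $\ell\ge1$, the $r$-subsets of $\{0,1\}^\ell$ can be coloured with $r\ell$ colours so that no copy of $H_3^r$ is monochromatic.
\end{theorem}

Order $\{0,1\}^\ell$ lexicographically, and let $\delta(x,y)\in[\ell]$ be the first coordinate in which two distinct strings $x,y$ differ. The \emph{word} of a set $S=\{x_0<x_1<\dots<x_n\}$ is
$$w(S)=w_1\cdots w_n,\qquad\text{where } w_j=\delta(x_{j-1},x_j).$$

\begin{lemma}\label{lem:word}
Let $S=\{x_0<\dots<x_r\}$ and $w=w(S)$. Adjacent letters of $w$ are different. Moreover, for each $i$ there is $j\in\{i,i+1\}\cap[r]$ such that $w(S\setminus\{x_i\})=w^{(j)}$.
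\end{lemma}

\begin{proof}
Let $0<i<r$. The string $x_i$ has a $1$ in coordinate $w_i$ and a $0$ in coordinate $w_{i+1}$, so $w_i\ne w_{i+1}$. It follows that $\delta(x_{i-1},x_{i+1})=\min\{w_i,w_{i+1}\}$. Thus removing $x_i$ deletes the larger of $w_i$ and $w_{i+1}$. Removing $x_0$ deletes $w_1$, and removing $x_r$ deletes $w_r$.
\end{proof}

Given any word $w=w_1\cdots w_n$ over $[\ell]$, put $t_0=0$, and let $t_i$ be the least integer greater than $t_{i-1}$ with $t_i\equiv w_i\pmod\ell$. The \emph{checksum} of $w$ is
$$\sigma(w)=t_1+\dots+t_n.$$

\begin{lemma}\label{lem:checksum}
Let $w\in[\ell]^r$ be a word whose adjacent letters are different. Then $\sigma(w^{(1)}),\dots,\sigma(w^{(r)})$ are distinct modulo $r\ell$.
\end{lemma}

\begin{proof}
Deleting $w_j$ removes the term $t_j$ and does not affect the earlier terms. If $j<r$, then $t_{j-1}<t_{j+1}\le t_{j-1}+2\ell$, so $t_{j+1}$ either stays the same or drops by $\ell$, and all later terms move with it. Hence
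$$\sigma(w)-\sigma(w^{(j)})\in\{t_j,u_j\},\qquad\text{where } u_j=t_j+(r-j)\ell.$$
Adjacent letters are different, so $0<t_{j+1}-t_j<\ell$ for $1\le j<r$. Also $t_1\le\ell$. Therefore
$$0<t_1<t_2<\dots<t_r=u_r<\dots<u_2<u_1\le r\ell,$$
and the sets $\{t_j,u_j\}$ are pairwise disjoint subsets of $[r\ell]$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:colour}]
Give an $r$-set $A$ the colour $\sigma(w(A))\bmod r\ell$. Let $S=\{x_0<\dots<x_r\}$. By Lemmas~\ref{lem:word} and~\ref{lem:checksum}, all the sets $S\setminus\{x_i\}$ of a given colour arise by deleting one and the same position $j$ from $w(S)$. This forces $i\in\{j-1,j\}$, so there are at most two of them.
\end{proof}

It remains to apply the usual blow-up argument, as in \cite[Section~2]{Sid}.

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:main}]
Take $\ell=\lceil2\log_2r\rceil$ and $N=2^\ell\ge r^2$. The largest colour class in Theorem~\ref{thm:colour} is an $H_3^r$-free $r$-graph $G$ on $N$ vertices with $|G|\ge\binom Nr/(r\ell)$ edges. Replace each vertex by $m$ clones and each edge by the $m^r$ corresponding sets of clones. Any two vertices of $H_3^r$ share an edge, while two clones of one vertex do not. A copy of $H_3^r$ in the new $r$-graph would therefore project to a copy in $G$, so there is none. Letting $m\to\infty$ gives
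$$\pi(H_3^r)\ge\frac{r!\,|G|}{N^r}\ge\frac1{r\ell}\prod_{i=1}^{r-1}\Bigl(1-\frac iN\Bigr)\ge\frac1{r\ell}\Bigl(1-\frac{r(r-1)}{2N}\Bigr)\ge\frac1{2r\ell}.$$
Finally, $2\ell\le6\log_2r\le9\log r$.
\end{proof}

\noindent\textbf{Example.} Let $\ell=3$, $r=4$ and $S=\{000,001,011,100,110\}$, so that $w(S)=3212$. Removing the five strings in turn leaves the words $212$, $212$, $312$, $321$, $321$. Their checksums are $11$, $11$, $12$, $15$, $15$, and no residue modulo $12$ occurs three times.

\section{Results for \texorpdfstring{$H_k^r$}{Hkr}}\label{sec:general}

Place $r$ independent uniform points on the circle $\mathbb R/\mathbb Z$, and let $\xi$ be the length of the shortest closed arc containing $k-1$ of them. We first recall Sidorenko's construction, with its proof.

\begin{lemma}[Sidorenko \cite{Sid}]\label{lem:circle}
We have $\pi(H_k^r)\ge\mathbb E\,\xi$.
\end{lemma}

\begin{proof}
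Choose $\theta,z_1,\dots,z_n\in\mathbb R/\mathbb Z$ independently and uniformly. For an $r$-set $A\subseteq[n]$, let $y(A)\in[0,1)$ represent $\theta+\sum_{v\in A}z_v$, and let $\xi(A)$ be the value of $\xi$ for the points $z_v$ with $v\in A$. Make $A$ an edge if $y(A)<\xi(A)$. This has probability $\mathbb E\,\xi$, so it suffices to show that $H_k^r$ never appears.

Suppose that $S\setminus\{v_1\},\dots,S\setminus\{v_k\}$ are distinct edges, and that $A=S\setminus\{v_k\}$ has the largest value of $y$ among them. Since $z_{v_i}=\theta+\sum_{v\in S}z_v-y(S\setminus\{v_i\})$, the points $z_{v_1},\dots,z_{v_{k-1}}$ lie in an arc of length $y(A)$. As $v_1,\dots,v_{k-1}\in A$, we get $\xi(A)\le y(A)$, a contradiction.
\end{proof}

Let $X_1,\dots,X_r$ be independent exponential variables of mean $1$, with indices read modulo $r$, and let $T$ be their sum. We use two textbook facts.
\begin{itemize}
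\item The gaps between the $r$ random points, listed cyclically from the first chosen point, are distributed as $(X_1/T,\dots,X_r/T)$. This vector is independent of $T$ \cite{Renyi}.
\item If $Q_0=0,Q_1,\dots,Q_s$ are the partial sums of independent variables of mean zero and $\lambda>0$, then $\mathbb P(\max_jQ_j\ge u)\le e^{-\lambda u}\,\mathbb E\,e^{\lambda Q_s}$. This is Doob's maximal inequality \cite{Doob}.
\end{itemize}

\begin{lemma}\label{lem:window}
Let $1\le s\le r$ and $L=\log(er/s)$. Suppose that $Z_j=X_j-1$ for all $j$, or that $Z_j=1-X_j$ for all $j$. Then $W=\max_{i\in[r]}(Z_{i+1}+\dots+Z_{i+s})$ satisfies $\mathbb E\,W\le4(\sqrt{sL}+L)$.
\end{lemma}

\begin{proof}
Put $b=\lceil r/s\rceil\le2r/s$. Let $F$ be the largest forward sum $Z_{a+1}+\dots+Z_{a+j}$ and $B$ the largest backward sum $Z_a+\dots+Z_{a-j+1}$, taken over $a\in\{s,2s,\dots,bs\}$ and $0\le j\le s$. Cutting $Z_{i+1}+\dots+Z_{i+s}$ after the index $a=s\lceil i/s\rceil$ shows that $W\le B+F$.

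For $0<\lambda<1$ we have
$$\log\mathbb E\,e^{\lambda Z_1}=\sum_{j\ge2}\frac{(\pm\lambda)^j}{j}\le\frac{\lambda^2}{2(1-\lambda)}.$$
Doob's inequality and a union bound over $a$ now give
$$\mathbb P(F\ge u)\le e^{-\lambda(u-u_0)},\qquad\text{where } u_0=\frac{\log b}{\lambda}+\frac{s\lambda}{2(1-\lambda)}.$$
Integrating over $u\ge u_0$ yields $\mathbb E\,F\le u_0+1/\lambda$, and the same bound holds for $B$. Since $1+\log b\le L+\log2\le2L$, we obtain
$$\mathbb E\,W\le\frac{4L}{\lambda}+\frac{s\lambda}{1-\lambda}.$$
For $1/\lambda=1+\frac12\sqrt{s/L}$, the right-hand side equals $4(\sqrt{sL}+L)$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:general}]
The first inequality is \eqref{eq:upper}. For the second, put $m=k-2$ and $M=\min_i(X_{i+1}+\dots+X_{i+m})$. The variable $\xi$ is the least sum of $m$ consecutive gaps, so it is distributed as $M/T$. Since $M/T$ is independent of $T$ and $\mathbb E\,T=r$, we have $\mathbb E\,\xi=\mathbb E\,M/r$.

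If $s=m$, take $Z_j=1-X_j$ in Lemma~\ref{lem:window}; then $M=m-W$. Otherwise $s=r-m$, and we take $Z_j=X_j-1$; passing to complementary intervals gives $M=T-s-W$. In both cases $\mathbb E\,M=m-\mathbb E\,W$. Lemmas~\ref{lem:circle} and~\ref{lem:window} therefore give
\[
\pi(H_k^r)\ge\frac{m-\mathbb E\,W}{r}\ge\frac{k-2}{r}-\frac4r\left(\sqrt{s\log\frac{er}{s}}+\log\frac{er}{s}\right).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Clemen} F.~C. Clemen, Applications of sparse hypergraph colorings, arXiv:2406.01499.

\bibitem{Doob} J.~L. Doob, \emph{Stochastic Processes}, Wiley, 1953.

\bibitem{FF} P. Frankl and Z. F\"uredi, An exact result for 3-graphs, \emph{Discrete Math.} 50 (1984), 323--328.

\bibitem{GRS} R.~L. Graham, B.~L. Rothschild and J.~H. Spencer, \emph{Ramsey Theory}, 2nd ed., Wiley, 1990.

\bibitem{Keevash} P. Keevash, Hypergraph Tur\'an problems, in \emph{Surveys in Combinatorics 2011}, Cambridge University Press, 2011, 83--139.

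\bibitem{Lev} V.~I. Levenshtein, Binary codes capable of correcting deletions, insertions, and reversals, \emph{Soviet Physics Doklady} 10 (1966), 707--710.

\bibitem{MT} K. Markstr\"om and C. Thomassen, Partite Tur\'an-densities for complete $r$-uniform hypergraphs on $r+1$ vertices, \emph{J. Comb.} 12 (2021).

\bibitem{NCS} T.~T. Nguyen, K. Cai and P.~H. Siegel, A new version of $q$-ary Varshamov--Tenengolts codes with more efficient encoders: the differential VT codes and the differential shifted VT codes, arXiv:2311.04578.

\bibitem{PVZ} O. Pikhurko, O. Verbitsky and M. Zhukovskii, New bounds for the optimal density of covering single-insertion codes via the Tur\'an density, arXiv:2409.06425.

\bibitem{PYZ} O. Pikhurko, J. Yang and X. Zhu, Tur\'an densities of hypergraph augmentations, arXiv:2610.11757.

\bibitem{Renyi} A. R\'enyi, On the theory of order statistics, \emph{Acta Math. Acad. Sci. Hungar.} 4 (1953), 191--231.

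\bibitem{Sid} A. Sidorenko, Tur\'an numbers of $r$-graphs on $r+1$ vertices, \emph{J. Combin. Theory Ser.~B} 169 (2024); arXiv:2205.02006.

\bibitem{Ten} G. Tenengolts, Nonbinary codes, correcting single deletion or insertion, \emph{IEEE Trans. Inform. Theory} 30 (1984), 766--769.

\bibitem{YZ} J. Yang and X. Zhu, Near-optimal Tur\'an densities of $r$-graphs on $r+1$ vertices, arXiv:2608.18924.

\end{thebibliography}

\end{document}
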